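\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\La{\Lambda}
\def\li{\langle}
\def\ri{\rangle}
\def\ti{\tilde}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\co{\mathcal{O}}
\def\cb{\mathcal{B}}
\def\I{{\rm I}}
\def\bn{\hat B_n^{(1)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Darboux transforms and smooth solitons]{Rational Darboux Transforms and Smooth Solitons for the $\bn$-hierarchy}
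\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The $\bn$-hierarchy is the Drinfeld--Sokolov hierarchy \cite{DS} whose Lax operator $\p_x+J(\l)+q$ has coefficients in $o(n+1,n)$. Its quotient by gauge transformations, the $\bn$-KdV hierarchy, consists of evolution equations for $n$ functions $u_1,\dots,u_n$. For $n=1$ this is the KdV hierarchy, and for $n=2$ the third flow is
$$\begin{cases}
(u_1)_t=-\frac12(u_1)_{xxx}+\frac32u_1(u_1)_x+3(u_2)_x,\\
(u_2)_t=(u_2)_{xxx}-\frac32u_1(u_2)_x.
\end{cases}$$
The $u_i$ are also the curvatures of an isotropic curve in $\R^{n+1,n}$ moving by a flow of B-type \cite{TWd}.

Terng and Wu \cite{TW} obtained Darboux transforms (DTs) for these flows by applying the factorization method of \cite{TU} to the loops
\begin{equation}\label{tw}
g_{\a_1,\a_2,\pi}=\I+\frac{\a_2-\a_1}{\l-\a_2}\,\pi+\frac{\a_1-\a_2}{\l-\a_1}\,\pi^\sharp .
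\end{equation}
Here $\a_1\ne\a_2$ are real, and $\pi$ is a projection whose adjoint $\pi^\sharp$ satisfies $\pi\pi^\sharp=\pi^\sharp\pi=0$. Their main theorem says that if $\pi$ has rank one, then the dressed loop is $g_{\a_1,\a_2,\ti\pi}$ for an explicit projection $\ti\pi(x,t)$. They left open whether this persists in higher rank. Iteration with $2k$ distinct real poles gives their $k$-soliton solutions. They wrote down smooth examples for $n=1,2$, but no condition for smoothness in general.

We prove the following.
\begin{enumerate}
\item[(A)] One closed formula gives the DT of \emph{every} rational loop, whatever the number, order, rank and position of its poles. The new solution is singular exactly on the zero set of a finite Pfaffian $\tau$ (Theorem \ref{dt}). The rank one formula of \cite{TW} fails for every $\pi$ of rank at least two and every seed solution (Corollary \ref{rank}).
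\item[(B)] A rational loop of McMillan degree $N$ is a product of at most $N$ rank one loops \eqref{tw}, with real or complex conjugate poles. This bound is sharp, and real poles suffice if the given loop has only real poles (Theorem \ref{gen}).
\item[(C)] For all even $n$ and all $k$, we determine which $k$-solitons of \cite{TW} with nonzero poles are smooth for all values of the times of the hierarchy. For odd $n\ge3$ we do this when the poles have one sign (Theorem \ref{smooth}). The criterion is an explicit condition at each pole. In particular, for every $n\ge2$ there are smooth quasi-periodic solutions with any number of phases that are rational in sines and cosines.
\end{enumerate}
The criterion in (C) gives global smoothness for each single flow, but its necessity uses several times. We have no criterion for odd $n$ with poles of both signs, or for non-real or multiple poles.

The method behind (A) has precedents. Darboux matrices in transfer function form are due to Sakhnovich \cite{Sa}. Two-pole dressing factors for orthogonal Zakharov--Shabat systems, with correction terms like those of Corollary \ref{rank}, go back to \cite{ZM,Iv}. Tau functions of orthogonal Drinfeld--Sokolov hierarchies were written as Fredholm Pfaffians in \cite{BDH}, following \cite{CW}.

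Generators of rational loop groups were found for $U(n)$ in \cite{U}, for the compact classical groups and $G_2$ in \cite{DFG}, and for $GL(n,\C)$, $GL(n,\R)$ and $U(p,q)$ in \cite{G,WGW}. These results do not include $O(n+1,n)$. The use of auxiliary poles appears in \cite{WGW} and in \cite{Z}, where the bound $2N-1$ is proved for $GL(n,\C)$.

For real spectral parameters, regular KP solitons were classified in \cite{KW}, and the BKP solitons that are regular for all times were recently characterized in \cite{HHL}. There, regularity means that $\tau$ is a sum of real exponentials with coefficients of one sign. In (C) the spectral parameters are complex and $\tau$ has oscillating terms, so positivity cannot be read off term by term. We prove it for $n=2$ from a Pl\"ucker relation. For $n>2$ we write $\tau$ as a Gaussian average of sums of the kind that occur for $n=2$.

Section \ref{s2} fixes notation. The DTs are constructed in Section \ref{s3}, generators and permutability are treated in Section \ref{s4}, and Section \ref{s5} contains the smoothness criterion and examples.

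\section{The $\bn$- and $\bn$-KdV hierarchies}\label{s2}

We use the conventions of \cite{TW}. Put $\rho=\sum_{i=1}^{2n+1}(-1)^{n+i-1}e_{i,2n+2-i}$. For a matrix $Y$ with $2n+1$ rows write $Y^*=Y^t\rho$, with no complex conjugation. The bilinear form of $\R^{n+1,n}$ is $\li y,y'\ri=y^*y'$, and the adjoint of a square matrix is $A^\sharp=\rho A^t\rho$. Let $\cb_n^+$ be the upper triangular subalgebra of $o(n+1,n)$, and set
$$J(\l)=b+\l\b,\qquad b=\sum_{i=1}^{2n}e_{i+1,i},\qquad \b=\tfrac12(e_{1,2n}+e_{2,2n+1}).$$
Then $J^{2n+1}=\l J$. Among the matrix functions satisfying
$$f(\l)^\sharp f(\l)=\I,\qquad \overline{f(\bar\l)}=f(\l),$$
let $\B_+$ be the group of entire ones and $\B_-$ the group of rational ones with $f(\infty)=\I$.

\medskip
\noindent{\bf The $\bn$-hierarchy}

Give $\l^k$ the \emph{height} $2nk$, give $e_i\l^k$ the height $i-n-1+2nk$, and give $e_{il}\l^k$ the height $i-l+2nk$. Heights add under products and under $\li\,,\ri$, and $J$ is homogeneous of height one.

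Let $q\in C^\infty(\R,\cb_n^+)$. By \cite{DS} there is a Laurent series $T=T(q,\l)$ in $\l^{-1}$, whose coefficients are $o(n+1,n)$-valued differential polynomials in $q$, such that
\begin{equation}\label{T}
[\p_x+J+q,T]=0,\qquad T^{2n+1}=\l T,\qquad T-J\ \text{has height}\le0 .
\end{equation}
These conditions determine $T$. Indeed, the part $T_0$ of greatest height in the difference of two solutions satisfies $[J,T_0]=0$ and $((2n+1)J^{2n}-\l)T_0=0$, and $(2n+1)J^{2n}-\l$ is invertible for $\l\neq0$.

The $(2j-1)$-th $\bn$-flow is
\begin{equation}\label{flow}
q_t=[\p_x+J+q,(T^{2j-1})_+],
\end{equation}
where $(\ )_+$ is the polynomial part. A \emph{frame} of $q$ is a map $F(x,t,\cdot)\in\B_+$ with
$$F^{-1}F_x=J+q,\qquad F^{-1}F_t=(T^{2j-1})_+ .$$
Equation \eqref{flow} is the compatibility condition of this system.

\medskip
\noindent{\bf The $\bn$-KdV hierarchy}

We recall two facts from \cite{TWd}. First, a unique unipotent upper triangular gauge transformation in $O(n+1,n)$ takes $\p_x+b+q$ to $\p_x+b+u$ with
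$$u=\sum_{i=1}^nu_i\,(e_{n+1-i,n+i}+e_{n+2-i,n+1+i}),$$
and the $u_i$ are differential polynomials in $q$. Second, if $q$ solves \eqref{flow} with frame $F$, then $u$ solves the $(2j-1)$-th $\bn$-KdV flow, and $F(x,t,0)e_1$ solves the corresponding isotropic curve flow with curvature $u$.

We need one explicit formula. With $H=\diag(n,n-1,\dots,-n)$,
\begin{equation}\label{u1}
u_1=\tfrac14\tr\big((b+q)^2\big)+\tfrac12\tr(Hq_x).
\end{equation}
This is clear when $q=u$. Since $[b,H]=b$, an infinitesimal gauge transformation $[\nu,b+q]-\nu_x$ changes the two terms by $-\frac12\tr(b\nu_x)$ and $\frac12\tr(b\nu_x)$. So the right side is gauge invariant.

\section{DT for the $\bn$-flows}\label{s3}

We first describe all elements of $\B_-$. We use the following facts from realization theory \cite{BGK}. A real rational matrix $W$ with $W(\infty)=\I$ can be written as $\I+C(\l-A)^{-1}B$ with $A,B,C$ real. The least possible size of $A$ is the McMillan degree $\deg W=\deg W^{-1}$. It is attained exactly when $(A,B)$ is controllable and $(C,A)$ is observable. Two such minimal realizations are related by a unique similarity.

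\begin{defn}
A \emph{triple} $(\La,X,S)$ of size $N$ consists of real $N\times N$ matrices $\La$ and $S=-S^t$ and a real $(2n+1)\times N$ matrix $X$ such that
\begin{equation}\label{syl}
\La^tS-S\La=X^*X
\end{equation}
and $(X,\La)$ is observable. With $R=(\l-\La)^{-1}$, the last condition says that $XR\eta$ is not identically zero for any vector $\eta\ne0$.
\end{defn}

Equation \eqref{syl} is equivalent to
\begin{equation}\label{syl2}
R^tX^*XR=R^tS-SR .
\end{equation}

\begin{prop}\label{real}
If $(\La,X,S)$ is a triple of size $N$ with $S$ invertible, then
\begin{equation}\label{loop}
f=\I+XS^{-1}R^tX^*
\end{equation}
lies in $\B_-$, has degree $N$, and has inverse $\I-XRS^{-1}X^*$. Every $f\in\B_-$ arises in this way. In particular $\deg f$ is even.
\end{prop}

\begin{proof}
We have $f^\sharp=\I-XRY$ with $Y=S^{-1}X^*$, and \eqref{syl2} gives $ff^\sharp=\I$. The pair $(\La+YX,Y)$ is similar via $S$ to the controllable pair $(\La^t,X^*)$. Hence $(\La,Y)$ is controllable and $\deg f=N$.

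Conversely, let $f^{-1}=\I-XRY$ be a minimal realization. Inverting it and taking its adjoint give two minimal realizations
$$f=\I+X(\l-\La-YX)^{-1}Y=\I-\rho Y^tR^tX^* .$$
So there is a unique invertible $S$ with
$$S(\La+YX)=\La^tS,\qquad SY=X^*,\qquad X=-\rho Y^tS .$$
Given the second equation, the first is \eqref{syl}. Transposition shows that $-S^t$ satisfies \eqref{syl} and the last two equations. Hence $S=-S^t$, and $f$ has the form \eqref{loop}.
\end{proof}

We call \eqref{loop} the \emph{loop of the triple}. Let $\Res$ denote the sum of the residues at all finite points, and let $\equiv$ denote equality modulo entire functions. For entire $\psi$ we have $\psi R\equiv\Res(\psi R)R$ and $R^t\psi\equiv R^t\Res(R^t\psi)$.

Given a triple and $E\in\B_+$, define
\begin{equation}\label{dress}
\begin{aligned}
\ti X&=\Res(E^{-1}XR),&\qquad h&=E^{-1}XR-\ti XR,\\
D&=\Res(R^t\ti X^*h),& \ti S&=S-D .
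\end{aligned}
\end{equation}
Then $h$ is entire. These matrices involve only finitely many derivatives of $E$ at the eigenvalues of $\La$.

\begin{thm}\label{fact}
Let $f$ be the loop of $(\La,X,S)$ and let $E\in\B_+$.
\begin{enumerate}
\item $(\La,\ti X,\ti S)$ is a triple.
\item If $\ti S\eta=0$, then $fE\ti XR\eta$ is entire.
\item A factorization $fE=\ti E\ti f$ with $\ti E\in\B_+$, $\ti f\in\B_-$ exists if and only if $\ti S$ is invertible. It is then unique, and $\ti f$ is the loop of $(\La,\ti X,\ti S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Phi=E^{-1}XR=\ti XR+h$. Since $E$ is orthogonal, \eqref{syl2} gives
$$R^tS-SR=\Phi^*\Phi\equiv R^t\ti X^*\ti XR+R^tD+D^tR .$$
The outer expressions are rational and vanish at $\infty$, so they are equal. Their coefficients of $\l^{-1}$ give $D^t=-D$, and the equality becomes \eqref{syl2} for $(\La,\ti X,\ti S)$. If $\ti XR\eta=0$, then $XR\eta=Eh\eta$ is entire and vanishes at $\infty$, so $\eta=0$. This proves (1).

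By \eqref{syl2}, $fXR=XS^{-1}R^tS$. Also $R^tX^*E=\Phi^*\equiv R^t\ti X^*$. Therefore
\begin{equation}\label{cong}
fE\equiv XS^{-1}R^t\ti X^*,\qquad fE\ti XR=fXR-fEh\equiv XS^{-1}R^t\ti S .
\end{equation}
This gives (2). If $\ti S$ is invertible, \eqref{cong} shows that $fE(\I-\ti XR\ti S^{-1}\ti X^*)$ is entire, which gives the factorization. It is unique because $\B_+\cap\B_-=\{\I\}$.

Conversely, suppose $fE=\ti E\ti f$ and $\ti S\eta=0$. By (2), $\ti f\ti XR\eta$ is entire. It vanishes at $\infty$, so it is zero, and $\eta=0$ by (1).
\end{proof}

For example, let $\La=\diag(\a_1,\dots,\a_N)$ and $X=(y_1,\dots,y_N)$. Then $\ti X$ has columns $\ti y_i=E(\a_i)^{-1}y_i$, and
\begin{equation}\label{diag}
\ti S_{il}=\begin{cases}
\li\ti y_i,\ti y_l\ri/(\a_i-\a_l),&\a_i\ne\a_l,\\
S_{il}+\li y_i,(E_\l E^{-1})(\a_l)\,y_l\ri,&\a_i=\a_l .
\end{cases}
\end{equation}

\begin{thm}\label{dt}{\bf[DT for an arbitrary rational loop]}

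Let $F$ be a frame of a smooth solution $q$ of \eqref{flow}, and let $f\in\B_-$ be the loop of $(\La,X,S)$. Define $\ti X(x,t)$ and $\ti S(x,t)$ by \eqref{dress} with $E=F(x,t,\cdot)$, and put $\tau=\Pf\ti S$.
\begin{enumerate}
\item On the set $\{\tau\ne0\}$,
$$\ti q=q+[\ti X\ti S^{-1}\ti X^*,\b]$$
solves \eqref{flow}, with frame $\ti F=fF(\I-\ti XR\ti S^{-1}\ti X^*)$.
\item The corresponding solutions of the $\bn$-KdV flow satisfy
$$\ti u_1=u_1-2n(\log|\tau|)_{xx}.$$
\item For each $t$ the zeros of $\tau(\cdot,t)$ are nowhere dense, and $\ti u_1$ is unbounded near each of them.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We follow the dressing argument of \cite{TU}. Let $\ti f=\I+f_1\l^{-1}+f_2\l^{-2}+\cdots$ be the loop of $(\La,\ti X,\ti S)$, so that $f_1=\ti X\ti S^{-1}\ti X^*\in o(n+1,n)$. By Theorem \ref{fact}, the rational function
$$\ti F^{-1}\ti F_x=\ti f(J+q)\ti f^{-1}-\ti f_x\ti f^{-1}$$
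is entire. So it equals its polynomial part $J+\ti q$. Here $\ti q\in\cb_n^+$, since $\b$ is a highest root vector. In the same way $\ti F^{-1}\ti F_t=(\ti fT^{2j-1}\ti f^{-1})_+$. The $(2n+1,1)$ entry of $f_1$ is zero, so $\ti f-\I$ has negative height. Hence $\ti fT\ti f^{-1}$ satisfies \eqref{T} for $\ti q$, and equals $T(\ti q,\l)$.

(2) Put $A=J+q$. Splitting $\Phi_x=-A\Phi$ into its rational and entire parts gives
$$(\ti XR)_x=-A\ti XR+\b\ti X,\qquad h_x=-Ah-\b\ti X .$$
Since $A^\sharp=-A$, it follows that $\ti S_x=-D_x=\ti X^*\b\ti X$. Thus
$$\tr(\b f_1)=\tr(\ti S^{-1}\ti S_x)=2(\log|\tau|)_x .$$
Let $\delta=[f_1,\b]=\ti q-q$. The coefficient of $\l^{-1}$ in $\ti f_x=\ti f(J+q)-(J+\ti q)\ti f$ is
$$(f_1)_x=[f_2,\b]+[f_1,b+q]-\delta f_1 .$$
Taking adjoints gives $\tr(\b f_1\delta)=-\tr(f_1\b\delta)$, so $\tr(f_1\b\delta)=\frac12\tr(\delta^2)$. Hence
$$\tr(\b f_1)_x=-\tr(\delta(b+q))-\tfrac12\tr(\delta^2)=-\tfrac12\tr\big((b+\ti q)^2-(b+q)^2\big).$$
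Also $\tr(H\delta)=-(2n-1)\tr(\b f_1)$, because $[H,\b]=(2n-1)\b$. Now \eqref{u1} gives $\ti u_1-u_1=-n\tr(\b f_1)_x$.

(3) Suppose $\tau(\cdot,t)$ vanishes on an interval. As $\ti S$ is skew of even size, its kernel has dimension at least two. So on a subinterval there is a smooth $\eta(x)\ne0$ in $\ker\ti S$ such that the last entry of $\ti X\eta$ is zero. Then $\phi=\ti XR\eta$ is nonzero, and the greatest height $d$ in its expansion at $\infty$ satisfies $d<-n$. Let $\phi_0$ be its part of height $d$, taken at a point where this part is nonzero.

By Theorem \ref{fact}(2), $fF(\p_x+A)^s\phi=\p_x^s(fF\phi)$ is entire. So $\li\phi,(\p_x+A)^s\phi\ri$ is a polynomial in $\l$. For $s\le2n$ its height is at most $2d+s<0$, so it vanishes. Therefore
\begin{equation}\label{iso}
\li\phi_0,J^s\phi_0\ri=0,\qquad 0\le s\le 2n .
\end{equation}
Up to a factor $c\l^k$, the homogeneous vector $\phi_0$ is either $e_i=J^{i-1}e_1$ with $2\le i\le2n$, or $a\l e_1+a'e_{2n+1}$. In the first case \eqref{iso} fails when $2i-2+s\in\{2n,4n\}$. In the second case $s=0$ gives $aa'=0$, and then \eqref{iso} fails for $s=2n$. So the zeros are nowhere dense.

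Every neighborhood of a zero therefore contains an open interval on which $\tau\ne0$ and which has a zero as an endpoint. There $\log|\tau|$ is unbounded, hence so is its second derivative. Now use (2).
\end{proof}

By Section \ref{s2}, the theorem also transforms isotropic curves. If $\La$ is invertible, the new curve is, up to the constant isometry $f(0)$,
$$\ti\g=F(x,t,0)\,(\I+\ti X\La^{-1}\ti S^{-1}\ti X^*)\,e_1 .$$

Next we specialize to the loops \eqref{tw}. Let $\pi$ have rank $k$, and let the columns of $Y_1$ and $Y_2$ be bases of the images of $\pi$ and $\pi^\sharp$. As in \cite{TW}, let $\ti\pi$ be the projection onto $F(\a_1)^{-1}({\rm Im}\,\pi)$ along $F(\a_2)^{-1}(\ker\pi)$, wherever these spaces are complementary.

\begin{cor}\label{rank}{\bf[DT with $\pi$ of any rank]}

For $f=g_{\a_1,\a_2,\pi}$, Theorem \ref{dt} holds with $\La=\diag(\a_1\I_k,\a_2\I_k)$, $\ti X=(\ti Y_1,\ti Y_2)$, $\ti Y_i=F(\a_i)^{-1}Y_i$, and
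$$\ti S=\begin{pmatrix}Q_1&P\\-P^t&Q_2\end{pmatrix},\qquad P=\frac{\ti Y_1^*\ti Y_2}{\a_1-\a_2},\qquad Q_i=Y_i^*(F_\l F^{-1})(\a_i)Y_i .$$
Where both loops are defined, $\ti f=g_{\a_1,\a_2,\ti\pi}$ if and only if $Q_1=Q_2=0$. This always holds if $k=1$. If $k\ge2$, then for each $t$ it holds only on a nowhere dense set of $x$.
\end{cor}

\begin{proof}
We have $Y_i^*Y_i=0$ and $\pi=Y_1(Y_2^*Y_1)^{-1}Y_2^*$. So $f$ is the loop of the displayed triple with $F=\I$, and \eqref{diag} gives $\ti S$. Similarly, $\ti\pi$ is defined exactly when $P$ is invertible, and $g_{\a_1,\a_2,\ti\pi}$ is then the loop obtained by replacing $Q_1,Q_2$ by $0$. In that case $\ti X^*\ti X$ is invertible, so the coefficient $\ti X\ti S^{-1}\ti X^*$ determines $\ti S$. This proves the equivalence. If $k=1$, the skew matrices $Q_i$ vanish.

Let $k\ge2$, and suppose $Q_1=0$ on an $x$-interval. Then $\ti Y_1^*\b\ti Y_1=(Q_1)_x=0$ there. The columns of $\ti Y_1$ solve $y_x=-(b+q+\a_1\b)y$. For two solutions, $\li y,\b y'\ri$ is $\pm\frac12$ times the Wronskian of their last entries. So on a subinterval some nontrivial constant combination $y$ of the columns has last entry zero. Since $q+\a_1\b$ is upper triangular, the rows of the equation, read from the bottom up, give $y=0$. This contradicts the independence of the columns.
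\end{proof}

\section{Generators and Permutability Formula}\label{s4}

Let $\a_1\ne\a_2$, and let $y_1,y_2$ be null vectors with $\li y_1,y_2\ri\ne0$. Let $g(\a_1,y_1;\a_2,y_2)$ be the loop that multiplies $y_1$ by $\frac{\l-\a_1}{\l-\a_2}$, multiplies $y_2$ by $\frac{\l-\a_2}{\l-\a_1}$, and fixes $\{y_1,y_2\}^\perp$. We call it a \emph{real simple element} if all the data are real, and a \emph{complex simple element} if $\a_2=\bar\a_1$ and $y_2=\bar y_1$. Both classes lie in $\B_-$ and are closed under inversion. The real simple elements are the loops \eqref{tw} with $\pi$ of rank one.

Fix $\a\in\C$. Let $\co$ be the ring of rational functions regular at $\a$, and let $L_0=\co^{2n+1}$. For modules of the form $fL_0$ with $f\in\B_-$, put $d(L,L')=\dim L/(L\cap L')$. These modules are self-dual for $\li\,,\ri$. Hence $d$ is symmetric, and it is a $\B_-$-invariant metric. The number
$$\deg_\a f=d(f^{-1}L_0,L_0)=d(fL_0,L_0)$$
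is the local McMillan degree. It equals the multiplicity of $\a$ as an eigenvalue of $\La$ \cite{BGK}, so $\deg f=\sum_\a\deg_\a f$.

For a null vector $y\ne0$, define the self-dual module
$$L_y=\{\psi\in L_0\mid\li\psi(\a),y\ri=0\}+\co\,\frac{y}{\l-\a}.$$
If $g=g(\a_1,y_1;\a_2,y_2)$, then $g^{-1}L_0=L_{y_i}$ at $\a_i$. If $h\in\B_-$ is regular at $\a$, then $hL_y=L_{h(\a)y}$, because $\li h_\l(\a)y,h(\a)y\ri=0$.

\begin{lem}\label{red}
If $\a$ is a pole of $f\in\B_-$, there is a null vector $y\neq0$, real if $\a$ is real, with $d(f^{-1}L_0,L_y)=\deg_\a f-1$.
\end{lem}

\begin{proof}
The module $L=f^{-1}L_0$ contains an element $\phi=y/(\l-\a)+\psi$ with $y\ne0$ and $\psi\in L_0$. It can be chosen real if $\a$ is real. Since $\li\phi,\phi\ri\in\co$, the vector $y$ is null and $\li y,\psi(\a)\ri=0$. Thus $\phi\in L_y$. Pairing with $\phi$ shows that $L\cap L_0\subset L_y$. So $L\cap L_y$ strictly contains $L\cap L_0$. Finally, $d(L_0,L_y)=1$.
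\end{proof}

We call such a $y$ a \emph{reducing vector} of $f$ at $\a$. If a simple element $g$ has $(\a,y)$ among its data, then $\deg_\a(fg^{-1})=\deg_\a f-1$. If $h\in\B_-$ is regular at $\a$, then $h(\a)y$ is a reducing vector of $fh^{-1}$.

\begin{thm}\label{gen}{\bf[Generators of $\B_-$]}

Every $f\in\B_-$ is a product of at most $\deg f$ simple elements. They can be chosen real if all poles of $f$ are real. A loop with a single pole, such as $\exp(\b\l^{-k})$, is not a product of fewer than $\deg f$ simple elements.
\end{thm}

\begin{proof}
The last claim holds because $\deg_\a$ is subadditive and is at most one on a simple element. For the others we use induction on $\deg f$. We create auxiliary poles on one side of $f$ and remove them on the other.

\emph{Case 1: $f$ has a real pole $\a$.} Let $y$ be a real reducing vector at $\a$, and let $\g\in\R$ be a regular point of $f$. For a real null vector $w$ with $\li y,w\ri\ne0$, put $g=g(\a,y;\g,w)$ and $f_1=gf^{-1}$. The module $f_1^{-1}L_0$ equals $fL_y$ at $\a$, equals $L_{f(\g)w}$ at $\g$, and equals $fL_0$ elsewhere. So $\deg f_1=\deg f$, and away from $\g$ these modules do not depend on $w$.

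The total degree of $f$ at real points is even. Hence $f_1$ has a real pole $\a'\ne\g$, with a real reducing vector $y'$ independent of $w$. The null cone is not contained in two hyperplanes, so we may choose $w$ with $\li y',f(\g)w\ri\ne0$ as well. Put $g'=g(\a',y';\g,f(\g)w)$. Then $gf^{-1}g'^{-1}$ has degree $\deg f-2$, and its poles are among those of $f$.

\emph{Case 2: $f$ has no real pole.} If $\deg f=2$, diagonalizing $\La$ over $\C$ shows that $f$ is a complex simple element. Let $\deg f\ge4$, and let $y$ be a reducing vector at a pole $\a$. Take a real simple element $g=g(\g_1,w_1;\g_2,w_2)$ and put
$$p=g(\a)y,\qquad c=g(\a,p;\bar\a,\bar p),\qquad f_1=cgf^{-1}.$$
The module $f_1^{-1}L_0$ equals $fL_y$ at $\a$, $fL_{\bar y}$ at $\bar\a$, $L_{f(\g_i)w_i}$ at $\g_i$, and $fL_0$ elsewhere. So $\deg f_1=\deg f$, and $f_1$ has a non-real pole $\a'$ with a reducing vector $y'$ independent of $g$. Put
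$$g'=g(\g_1,f(\g_1)w_1;\g_2,f(\g_2)w_2),\quad p'=g'(\a')y',\quad c'=g(\a',p';\bar\a',\bar p').$$
Then $cgf^{-1}g'^{-1}c'^{-1}$ has degree $\deg f-4$.

It remains to choose $g$ so that $c$, $g'$ and $c'$ are defined. With $\mu=(\a-\g_1)/(\a-\g_2)$ we have
$$\li p,\bar p\ri=\li y,\bar y\ri+\frac{2\re\big((\bar\mu/\mu-1)\li y,w_1\ri\li\bar y,w_2\ri\big)}{\li w_1,w_2\ri}.$$
As $\g_1,\g_2$ vary, $\bar\mu/\mu$ fills an arc of the unit circle. So $\li p,\bar p\ri$ is a nonzero rational function of $(\g_1,w_1,\g_2,w_2)$ on the irreducible real variety $(\R\times\{\text{null vectors}\})^2$. The substitution $w_i\mapsto f(\g_i)w_i$ is birational. Hence $\li f(\g_1)w_1,f(\g_2)w_2\ri$ and $\li p',\bar p'\ri$ are also nonzero rational functions, and a generic choice works.
\end{proof}

The next theorem identifies the loops that produce the $k$-solitons of \cite{TW}. It allows the poles to be regrouped into new pairs, as well as the pairs to be reordered.

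\begin{thm}\label{perm}{\bf[Permutability]}

Let $\a_1,\dots,\a_{2k}$ be distinct real numbers. A loop $f$ is a product of $k$ real simple elements having these $2k$ poles if and only if it is the loop of a triple with $\La=\diag(\a_1,\dots,\a_{2k})$. The columns $y_i$ of $X$ are then nonzero null vectors, and the DT by $f$ has
\begin{equation}\label{pf}
\tau=\Pf\left(\frac{\li\ti y_i,\ti y_l\ri}{\a_i-\a_l}\right),\qquad \ti y_i=F(\a_i)^{-1}y_i,
\end{equation}
with zero diagonal entries. For any $i,l$ with $\li y_i,y_l\ri\ne0$ we have $f=f'g$, where $g=g(\a_i,y_i;\a_l,y_l)$ and $f'$ is the loop with data $(\a_s,g(\a_s)y_s)$, $s\ne i,l$.
\end{thm}

\begin{proof}
Such a product has local degree one at each $\a_i$. So $\La$ has simple real spectrum and can be diagonalized. The $y_i$ are null by \eqref{syl} and nonzero by observability, and \eqref{pf} follows from \eqref{diag}.

Conversely, for the loop of such a triple, the proof of Lemma \ref{red} gives $f^{-1}L_0=L_{y_s}$ at each $\a_s$. Hence $f'=fg^{-1}$ is regular at $\a_i$ and $\a_l$, and $f'^{-1}L_0=L_{g(\a_s)y_s}$ at the other poles. This is the last claim. Since $S$ is invertible, some $\li y_i,y_l\ri$ is nonzero, and induction on $k$ finishes the proof.
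\end{proof}

\section{Smooth soliton solutions}\label{s5}

We now transform the vacuum $q=0$, treating all flows at once. Put $\xi(z)=t_1z+t_3z^3+\cdots$, where $t_1=x$ and finitely many of the real times are nonzero. The vacuum frame is $F=\exp\xi(J)$. The vectors
$$v(z)=(\tfrac12z^{2n},z^{2n-1},\dots,z,1)^t,\qquad v_0(\l)=(-\tfrac12\l,0,\dots,0,1)^t$$
satisfy $J(z^{2n})v(z)=zv(z)$ and $J(\l)v_0(\l)=0$. For $\l=z^{2n}$ and $\mu=\zeta^{2n}$, summing a geometric series gives
\begin{equation}\label{ip}
\begin{gathered}
\li v(z),v(\zeta)\ri=\epsilon(\l-\mu)\frac{z-\zeta}{z+\zeta},\qquad \li v(z),v_0(\mu)\ri=\epsilon(\l-\mu),\\
\li v_0(\l),v_0(\mu)\ri=-\epsilon(\l+\mu),\qquad\text{where }\epsilon=\tfrac12(-1)^n .
\end{gathered}
\end{equation}
By continuity $\li v(z),v(-z)\ri=4n\epsilon\l$.

Let $\a_1,\dots,\a_N$ be distinct nonzero real numbers with $|\a_1|\ge\dots\ge|\a_N|$, and put $r_j=|\a_j|^{1/2n}$. Let $y_1,\dots,y_N$ be nonzero real null vectors. If $N$ is odd, we add the pole $\a_{N+1}=0$ with $y_{N+1}=e_{2n+1}=v(0)$, as in the one-soliton examples of \cite{TW}. Define $\tau$ by \eqref{pf}. For $j\le N$ write
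$$y_j=\sum_{z^{2n}=\a_j}a_j(z)v(z)+a_j^0\,v_0(\a_j),$$
and set $a_j(z)=0$ if $z^{2n}\ne\a_j$. Then $a_j(\bar z)=\overline{a_j(z)}$, $a_j^0$ is real, and the null condition reads
\begin{equation}\label{null}
(a_j^0)^2=2n\sum_za_j(z)a_j(-z).
\end{equation}
The vector $\ti y_j$ is obtained by replacing $a_j(z)$ with $a_j(z)e^{-\xi(z)}$. From now on $i=\sqrt{-1}$.

\begin{thm}\label{smooth}{\bf[Smoothness criterion]}

Let $n\ge2$. If $n$ is odd, assume that $\a_1,\dots,\a_N$ have the same sign. Then $\tau\ne0$ for all real times if and only if the following hold for every $j\le N$:
\begin{enumerate}
\item[(a)] $a_j(z)=0$ unless $z$ is real or purely imaginary;
\item[(b)] the numbers $a_j(r_j)$, $a_j(-r_j)$, $(-1)^ja_j^0$ are all $\ge0$ or all $\le0$.
\end{enumerate}
In this case $\ti q$ and $\ti u$ are global smooth solutions of all the $\bn$- and $\bn$-KdV flows, and each of their derivatives is bounded. Otherwise $\ti u_1$ has a real singularity.
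\end{thm}

For even $n$, condition (a) and \eqref{null} force $\a_j>0$. So under (a) the poles always have one sign, and $r_1>\dots>r_N$.

To prove the theorem we first expand $\tau$. Fix a real number $m\ge2$. To each $j\le N$ attach four \emph{$z$-labels} and two \emph{$w$-labels}, with weights as follows:
$$\begin{array}{c|cccc|cc}
&\multicolumn{4}{c|}{z\text{-labels}}&\multicolumn{2}{c}{w\text{-labels}}\\ \hline
\nu_j&r_j&-r_j&ir_j&-ir_j&r_j^m&-r_j^m\\
\wt(\nu_j)&p_j&p_j'&c_j&\bar c_j&d_j&d_j'
\end{array}$$
Put $K(\nu,\nu')=(\nu-\nu')/(\nu+\nu')$ for labels of the same kind, and $K(\nu,\nu')=1$ otherwise. Define
$$Z_m=\sum_{\nu_1,\dots,\nu_N}\ \prod_j\wt(\nu_j)\prod_{j<l}K(\nu_j,\nu_l).$$
For $j<l$, the factor $K(\nu_j,\nu_l)$ is positive if both labels are real. It has modulus one if one label is real and the other imaginary. It is inverted when one label changes sign.

\begin{lem}\label{expand}
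If {\rm(a)} holds, then $\tau=\epsilon^{\lceil N/2\rceil}Z_n$, where the $z$-label $z$ has weight $a_j(z)e^{-\xi(z)}$ and $d_j=d_j'=\frac12(-1)^ja_j^0$. These weights satisfy
$$d_jd_j'=n(p_jp_j'+|c_j|^2).$$
\end{lem}

\begin{proof}
The last equation is \eqref{null}. We use Schur's identity \cite{Sch} for an even number of variables,
\begin{equation}\label{schur}
\Pf\left(\frac{\zeta_j-\zeta_l}{\zeta_j+\zeta_l}\right)=\prod_{j<l}\frac{\zeta_j-\zeta_l}{\zeta_j+\zeta_l}.
\end{equation}
First let $N$ be even. Put $M(\nu,\nu')=K(\nu,\nu')$ if $\nu$ is a $z$-label, and $M(\nu,\nu')=-K(\nu,\nu')$ if $\nu$ is a $w$-label. Since $\a_j$ and $\a_l$ have the same sign, the average of $K$ over their four pairs of $w$-labels is $(\a_j+\a_l)/(\a_j-\a_l)$. So by \eqref{ip}, the $(j,l)$ entry in \eqref{pf} is
$$\epsilon\sum_{\nu_j,\nu_l}\wt(\nu_j)\wt(\nu_l)M(\nu_j,\nu_l),$$
provided that the $w$-labels are given the weight $\frac12a_j^0$. Each index occurs once in each term of a Pfaffian. Hence $\epsilon^{-N/2}\tau$ is the sum of $\Pf(M(\nu_j,\nu_l))$ over all choices of labels, with these weights.

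In \eqref{schur} take $\zeta_j=\nu_j$ for $z$-labels and $\zeta_j=s/\nu_j$ for $w$-labels, and let $s\to0$. This gives $\Pf(M(\nu_j,\nu_l))=\prod_{j<l}M(\nu_j,\nu_l)$. This product differs from $\prod_{j<l}K(\nu_j,\nu_l)$ by a factor $(-1)^{N-j}=(-1)^j$ for each $w$-label $\nu_j$.

If $N$ is odd, give the index $N+1$ a single $z$-label of weight one, argue in the same way, and let this label tend to $0$. Its factors $K$ tend to $1$.
\end{proof}

Call the weights \emph{$m$-admissible} if, for each $j$, the numbers $p_j,p_j',d_j,d_j'$ are nonnegative and not all zero, and $d_jd_j'=m(p_jp_j'+|c_j|^2)$. We must allow $d_j\ne d_j'$ here, although such weights do not come from the $\bn$-hierarchy.

The first step rests on the isomorphism $so(6,\C)\cong sl(4,\C)$, which turns $Z_2$ into a Wronskian for a fourth order operator. For Darboux transforms of such operators see \cite{HLO}.

\begin{prop}\label{two}
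If the weights are $2$-admissible, then $Z_2>0$.
\end{prop}

\begin{proof}
We use induction on $N$, starting from $Z_2=1$ for $N=0$. Put $r=r_1$. Summing over $\nu_1$ last gives
\begin{equation}\label{rec}
Z_2=p_1\varphi(r)+p_1'\varphi(-r)+2\re\big(c_1\varphi(ir)\big)+d_1\chi(r^2)+d_1'\chi(-r^2).
\end{equation}
Here $\varphi(z)$ is the sum for the indices $2,\dots,N$ with the weight of each $z$-label $\nu$ multiplied by $(z-\nu)/(z+\nu)$. The function $\chi(w)$ is defined in the same way with the $w$-labels. Conjugating the labels shows that $\varphi(-ir)=\overline{\varphi(ir)}$. For $z=\pm r$ and $w=\pm r^2$ the modified weights are again $2$-admissible. Hence $\varphi(\pm r)>0$ and $\chi(\pm r^2)>0$.

We claim that
\begin{equation}\label{plu}
\varphi(r)\varphi(-r)+|\varphi(ir)|^2=2\chi(r^2)\chi(-r^2).
\end{equation}
Granting this, the arithmetic--geometric mean inequality gives
$$d_1\chi(r^2)+d_1'\chi(-r^2)\ge2\sqrt{(p_1p_1'+|c_1|^2)\big(\varphi(r)\varphi(-r)+|\varphi(ir)|^2\big)} .$$
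If $c_1\ne0$, the right side exceeds $2|c_1\varphi(ir)|$, so $Z_2>0$. If $c_1=0$, then \eqref{rec} is a nontrivial nonnegative combination of positive numbers.

To prove \eqref{plu}, let $e(s)=(1,s,\dots,s^{2N-1})\in\C^{2N}$. For a monic quadratic $P$ with distinct roots $s,s'$, put $\omega(P)=e(s)\wedge e(s')/(s'-s)$. Vandermonde's formula gives
$$\omega(P_1)\wedge\dots\wedge\omega(P_N)=\prod_{j<l}\mathcal R(P_j,P_l),$$
where $\mathcal R$ is the resultant. To a $z$-label attach $P_z=s^2-zs+z^2/2$, whose roots are $z(1\pm i)/2$. To a $w$-label attach $P_w=s^2-iw/2$. Then
\begin{gather*}
4\mathcal R(P_z,P_{z'})=(z-z')^2(z^2+z'^2),\qquad 4\mathcal R(P_z,P_w)=z^4-w^2,\\
4\mathcal R(P_w,P_{w'})=-(w-w')^2 .
\end{gather*}
So for $j<l$,
\begin{equation}\label{resul}
\mathcal R(P_{\nu_j},P_{\nu_l})=\pm\tfrac14(r_j^4-r_l^4)K(\nu_j,\nu_l),
\end{equation}
with the minus sign exactly when $\nu_j$ is a $w$-label.

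The six quadratics of index $j$ are the monic quadratic factors of $s^4+r_j^4/4$, whose roots are $s_a=i^ar_j(1+i)/2$, $1\le a\le4$. The pairs of roots $\{1,2\},\{3,4\}$ belong to the real $z$-labels. The pairs $\{1,4\},\{2,3\}$ belong to the imaginary $z$-labels, and $\{1,3\},\{2,4\}$ to the $w$-labels. With $s_{ab}=s_b-s_a$ we have
\begin{equation}\label{sq}
s_{12}s_{34}=s_{14}s_{23}=\tfrac12s_{13}s_{24}.
\end{equation}
Consider the bivector
$$\Omega_j=\sum_{z\text{-labels}}\wt(z)\,\omega(P_z)+(-1)^{N-j}\sum_{w\text{-labels}}\wt(w)\,\omega(P_w).$$
By \eqref{sq}, the Pl\"ucker relation for its coefficients with respect to the $e(s_a)\wedge e(s_b)$ is $d_jd_j'=2(p_jp_j'+|c_j|^2)$. So $\Omega_j$ is decomposable.

It follows that the $2$-form $\ell(\omega)=\omega\wedge\Omega_2\wedge\dots\wedge\Omega_N$ is decomposable. For the four roots of index $1$, the numbers $\ell_{ab}=\ell(e(s_a)\wedge e(s_b))$ therefore satisfy
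$$\ell_{12}\ell_{34}-\ell_{13}\ell_{24}+\ell_{14}\ell_{23}=0 .$$
By \eqref{resul}, $\ell(\omega(P_z))=C\varphi(z)$ and $\ell(\omega(P_w))=(-1)^{N-1}C\chi(w)$, where $C=\prod_{j<l}\frac14(r_j^4-r_l^4)\ne0$. Substituting these values and using \eqref{sq} gives \eqref{plu}.
\end{proof}

The second step uses the Gaussian representation of pair interactions that is standard for Coulomb gases.

\begin{prop}\label{gauss}
If $m\ge2$ and the weights are $m$-admissible, then $Z_m>0$.
\end{prop}

\begin{proof}
Only the factors between two $w$-labels depend on $m$. For $j<l$ and signs $\varepsilon_j,\varepsilon_l$ they are
$$K(\varepsilon_jr_j^m,\varepsilon_lr_l^m)=\tanh(ms_{jl}/2)^{\varepsilon_j\varepsilon_l},\qquad s_{jl}=\log(r_j/r_l).$$
Put
$$G(s)=\log\frac{\tanh(ms/2)}{\tanh s}=\int_2^m\frac{s}{\sinh(\mu s)}\,d\mu,\qquad G(0)=\log\frac m2 .$$
The function $\mu s/\sinh(\mu s)=\prod_{k\ge1}(1+\mu^2s^2/\pi^2k^2)^{-1}$ is positive definite, because each factor is. Hence $G$ is positive definite. So there is a centered real Gaussian vector $(\sigma_1,\dots,\sigma_N)$ with covariance matrix $(G(s_{jl}))$. For $\varepsilon_j\in\{0,\pm1\}$,
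$$\mathbb E\exp\Big(\sum_j\varepsilon_j\sigma_j\Big)=\prod_j\Big(\frac m2\Big)^{\varepsilon_j^2/2}\prod_{j<l}\left(\frac{\tanh(ms_{jl}/2)}{\tanh s_{jl}}\right)^{\varepsilon_j\varepsilon_l}.$$
Comparing the two sums term by term, we obtain
$$Z_m(p_j,p_j',c_j,d_j,d_j')=\mathbb E\,Z_2\Big(p_j,p_j',c_j,\sqrt{2/m}\,e^{\sigma_j}d_j,\sqrt{2/m}\,e^{-\sigma_j}d_j'\Big).$$
The weights on the right are $2$-admissible for every value of $\sigma$. So the right side is positive by Proposition \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
\emph{Sufficiency.} Assume (a) and (b). After replacing some $y_j$ by $-y_j$, the weights in Lemma \ref{expand} are $n$-admissible at all times. So $\tau\ne0$ by Proposition \ref{gauss}.

The tuples of null lines $(\R y_1,\dots,\R y_N)$ that satisfy (a) and (b) form a compact subset of a product of projective spaces. The times act on this product by smooth flows that preserve the subset. The matrix $\ti X\ti S^{-1}\ti X^*$ depends only on the lines, and is smooth near the subset. Hence $\ti q$ and each of its derivatives is bounded, and the same holds for $\ti u$.

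\emph{Necessity of {\rm(a)}.} By Lagrange interpolation, the values of $\xi$ at the roots of all the equations $z^{2n}=\a_j$ can be prescribed freely, subject to $\xi(-z)=-\xi(z)$ and $\xi(\bar z)=\overline{\xi(z)}$. The first $nN$ times suffice for this. Suppose $a_j(z)\ne0$ with $z\notin\R\cup i\R$. Then $\xi(z)$ is a free complex variable, and
$$\tau=\re\big(Ae^{-\xi(z)}+Be^{\xi(z)}\big)+C,$$
where $A,B,C$ depend only on the other variables. By \eqref{null}, for each $l\ne j$, $l\le N$, there is a root $z_l$ with $a_l(z_l)\ne0$. By \eqref{ip} and \eqref{schur}, the coefficient of $\prod_{l\ne j}e^{-\xi(z_l)}$ in $A$ is nonzero. So we can fix the other variables with $A\ne0$. Then $\tau$ takes both signs when $\re\xi(z)$ is sufficiently negative, and hence has a zero.

\emph{Necessity of {\rm(b)}.} Suppose $\tau$ has no zero. Then (a) holds and $Z_n$ has constant sign. Averaging over the imaginary variables $\xi(ir_l)$ removes all imaginary labels and keeps the sign.

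Fix $j$. For each $l\ne j$ that has a real $z$-label $z_l$ of nonzero weight, multiply by $e^{\xi(z_l)}$ and let $\xi(z_l)\to-\infty$. Only the label $z_l$ survives at this index. At each remaining $l\ne j$ only the $w$-labels are present, and $d_l=d_l'\ne0$ by \eqref{null}. All surviving factors $K$ are positive, and changing the sign of $\nu_j$ inverts those that involve $j$. So the limit is a nonzero constant times
\begin{equation}\label{one}
\vartheta\,a_j(r_j)e^{-\xi(r_j)}+\vartheta^{-1}a_j(-r_j)e^{\xi(r_j)}+2\kappa d_j ,
\end{equation}
with $\vartheta>0$. Here $2\kappa$ is a weighted average of numbers $s+s^{-1}$ with $s>0$, so $\kappa\ge1$.

The function \eqref{one} of $\xi(r_j)$ cannot take both signs. Hence $a_j(r_j)a_j(-r_j)\ge0$. If both numbers vanish, (b) holds. Otherwise we may assume that both are nonnegative. Then \eqref{one} is unbounded above, and its infimum is
$$2\sqrt{a_j(r_j)a_j(-r_j)}+2\kappa d_j .$$
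Since $d_j^2\ge n\,a_j(r_j)a_j(-r_j)$ and $n>1$, this is negative if $d_j<0$. So $d_j\ge0$, which is (b).

The last statement of the theorem follows from Theorem \ref{dt}(3).
\end{proof}

\begin{eg}{\bf[One nonzero pole]}

For $N=1$ and $n$ even, the smooth solutions are given, up to a constant factor, by
$$\tau=pe^{-\xi(r)}+p'e^{\xi(r)}+2c\cos(\theta+\theta_0)+2\sqrt{n(pp'+c^2)},$$
where $p,p',c\ge0$ are not all zero and $\theta=rx-r^3t_3+r^5t_5-\cdots$. For $n=2$, $p=p'=c=\frac12$ and $\theta_0=0$, we recover the function $2+\cosh\xi(r)+\cos\theta$ of \cite[Section 6]{TW}. It corresponds to $y_1=e_1$. Since $\a e_1=\frac1{2n}\sum_{z^{2n}=\a}v(z)-v_0(\a)$, the same choice of $y_1$ violates (a) for every $n\ge3$.
\end{eg}

\begin{eg}{\bf[Quasi-periodic solutions for all $n\ge2$]}

Take any $r_1>\dots>r_N>0$ and put
$$\a_j=(-1)^nr_j^{2n},\qquad y_j=\re v(ir_j)+(-1)^j\sqrt n\,v_0(\a_j).$$
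Then \eqref{null}, (a) and (b) hold. So $\tau$ is a trigonometric polynomial without real zeros in the $N$ phases $\theta_j=r_jx-r_j^3t_3+r_j^5t_5-\cdots$. For $N=1$ we get
$$\ti u_1=\frac{2nr_1^2\,(1+\sqrt n\cos\theta_1)}{(\sqrt n+\cos\theta_1)^2},$$
whose KdV counterpart $n=1$ is singular. For $N=2$,
\begin{align*}
\epsilon^{-1}\tau={}&n\,\frac{r_1^{2n}+r_2^{2n}}{r_1^{2n}-r_2^{2n}}+\sqrt n\,(\cos\theta_1+\cos\theta_2)\\
&+\frac{r_1-r_2}{2(r_1+r_2)}\cos(\theta_1+\theta_2)+\frac{r_1+r_2}{2(r_1-r_2)}\cos(\theta_1-\theta_2).
\end{align*}
For every $N$, the curve $\ti F|_{\l=0}\,e_1$ is a global smooth solution of the isotropic curve flows of B-type with quasi-periodic curvature.
\end{eg}

\end{document}
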